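\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.75cm,right=2.75cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemmaletter}{Lemma}
\renewcommand{\thelemmaletter}{\Alph{lemmaletter}}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\core}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}

\title[A Berestycki--Lions theorem for Hamiltonian systems]{A priori estimates and a Berestycki--Lions theorem for Hamiltonian systems of Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study in $\RN$, $N\ge2$, the Hamiltonian system
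\[
-\Delta u+u=g(v),\qquad -\Delta v+v=f(u),
\]
where $f,g$ are continuous, small at the origin and subcritical, and $g$ is odd and nondecreasing. We assume no Ambrosetti--Rabinowitz condition, no monotonicity of $f(s)/s$ or $g(s)/s$, and no lower bound on the growth at infinity. We prove that a ground state exists as soon as $F(\xi)>G^*(\xi)$ for one $\xi>0$, where $F,G$ are the primitives of $f,g$ and $G^*$ is the Legendre transform of $G$. Under the same condition there is a positive radial solution if $f\ge0$ on $(0,\infty)$, and there are infinitely many solutions if $f$ is odd. When $f$ is also odd and nondecreasing, the condition is necessary for the existence of any nontrivial solution. The main tool is an a priori estimate for all solutions of bounded energy, which comes from writing the indefinite energy of a solution as a nonnegative double integral.
\end{abstract}
\maketitle

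\section{Introduction}
\noindent Let $N\ge2$. This paper concerns the system of Schr\"odinger equations
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+u=g(v)\\
-\Delta v+v=f(u)
\end{cases}\qquad\text{in }\RN .
\end{equation}
By a \emph{solution} we mean a pair of continuous functions which tend to zero at infinity and satisfy \eqref{sys} in the sense of distributions. Any other positive mass is reduced to $1$ by a dilation. We set
\[
F(s)=\int_0^sf,\qquad G(s)=\int_0^sg,\qquad G^*(s)=\sup_{t\in\R}\,\{st-G(t)\}\in[0,\infty],
\]
and we work under the following hypotheses:
\begin{itemize}
\item[$(H0)$] $f,g\in C(\R,\R)$, and $g$ is odd and nondecreasing;
\item[$(H1)$] there are $\sigma,\alpha,\beta,\delta_0>0$ with $\alpha^\sigma\beta<1$ such that
\[
|f(s)|\le\alpha|s|^{1/\sigma}\quad\text{and}\quad|g(s)|\le\beta|s|^\sigma\qquad\text{for }|s|\le\delta_0;
\]
\item[$(H2)$] if $N\ge3$, there are $p,q>0$ with $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$ such that
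\[
g(s)=O(|s|^p)\quad\text{and}\quad f(s)=o(|s|^q)\qquad\text{as }|s|\to\infty;
\]
if $N=2$, there are $p,q>1$ with $\frac1p+\frac1q=1$ such that
\[
\log(1+|g(s)|)=O(|s|^p)\quad\text{and}\quad\log(1+|f(s)|)=o(|s|^q)\qquad\text{as }|s|\to\infty;
\]
\item[$(H3)$] there is $\xi>0$ such that $F(\xi)>G^*(\xi)$.
\end{itemize}
Under $(H1)$ every solution decays exponentially (Proposition \ref{decay}), so that it has finite energy
\[
\Phi(u,v)=\int_{\RN}\big(\nabla u\cdot\nabla v+uv-F(u)-G(v)\big)\ud x .
\]
\begin{definition}
A ground state of \eqref{sys} is a solution $(u,v)\ne(0,0)$ whose energy is least among all nontrivial solutions.
\end{definition}
\noindent The hypotheses cover every pair of odd powers with product of the exponents larger than one and lying below the critical hyperbola. They also cover bounded nonlinearities, and oscillating ones such as $g(s)=s^3$, $f(s)=s^2\sin s$ in $\R^3$ (take $\xi=\pi$).

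Our main results are the following.

\begin{theorem}\label{main}
Assume $(H0)$--$(H3)$. Then:
\begin{itemize}
\item[$(i)$] system \eqref{sys} has a ground state, and its energy is positive. The ground states for which $\max\{|u|,|v|\}$ attains its maximum at the origin form a compact subset of $H^1(\RN)\times H^1(\RN)$, and for some $C,c>0$ they all satisfy
\[
|u|+|v|+|\nabla u|+|\nabla v|\le Ce^{-c|x|};
\]
\item[$(ii)$] system \eqref{sys} has a nontrivial radial solution. If $f\ge0$ on $(0,\infty)$, it has a radial solution with $u,v>0$;
\item[$(iii)$] if $f$ is odd, there is a sequence of radial solutions whose energies tend to $+\infty$. If moreover $N=4$ or $N\ge6$, there is also such a sequence of nonradial solutions.
\end{itemize}
\end{theorem}

\begin{theorem}\label{nec}
Let $f,g$ be continuous, odd and nondecreasing. If \eqref{sys} has a nontrivial solution $(u,v)$, then $(H3)$ holds with $\xi=g(\|v\|_\infty)$. Hence, if $(H1)$ and $(H2)$ hold as well, the following are equivalent: condition $(H3)$; the existence of a nontrivial solution; the existence of a positive radial solution; the existence of infinitely many radial solutions.
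\end{theorem}

\begin{remark}
Some comments on the hypotheses are in order.
\begin{itemize}
\item If $f=g$, then $(H3)$ is the Berestycki--Lions condition $F(\xi)>\xi^2/2$ for some $\xi$. Indeed, by Legendre duality and $s^2\le F(s)+F^*(s)$, one has $F\le F^*$ on $\R$ if and only if $F(s)\le s^2/2$ on $\R$.
\item The criterion can be computed. Let $g(s)=s^3$ and let $f$ be odd with $f(s)=a\min\{s,1\}^2$ for $s\ge0$, where $a>0$. In every dimension $N\ge2$, system \eqref{sys} has a nontrivial solution if and only if $a^3>8/3$.
\item The constant $1$ in $(H1)$ is optimal. If $f(s)\ge\alpha s$ and $g(s)\ge\beta s$ for small $s>0$, with $\alpha,\beta>0$ and $\alpha\beta>1$, there is no positive solution. To see this, test both equations with the first Dirichlet eigenfunction of a large and distant ball.
\item For $N\ge3$ the symbol $o$ in $(H2)$ cannot be replaced by $O$. For pure powers on the critical hyperbola, testing the equations gives $\Phi=\frac2N\int(\nabla u\cdot\nabla v+uv)$. Then \eqref{poh} below forces $\int uv=0$, which excludes positive solutions.
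\end{itemize}
\end{remark}

For the single equation $-\Delta u+u=f(u)$, Berestycki and Lions \cite{BL1,BL2} showed that, given the natural behavior of $f$ at zero and at infinity, the inequality $F(\xi)>\xi^2/2$ at one point decides existence and yields infinitely many solutions. The planar case is in \cite{BGK}, gradient systems were treated by Brezis and Lieb \cite{BrLi}, and nonradial solutions were found in \cite{Med}. These proofs use the positivity of $\int|\nabla u|^2$, which the Pohozaev identity bounds in terms of the energy. For \eqref{sys} this term becomes the indefinite form $\int\nabla u\cdot\nabla v$, which by itself controls no norm.

To our knowledge, no counterpart of the Berestycki--Lions theorem was known for \eqref{sys} with two nonlinear equations; see \cite{BST} for a survey. Existence was proved under conditions of Ambrosetti--Rabinowitz type in \cite{FY,Sir}, and infinitely many solutions were obtained in that setting in \cite{BdF}. Ground states were found for powers, or when $f(s)/|s|$ and $g(s)/|s|$ are increasing, in \cite{BSR,SW}, and in the plane in \cite{DJJ,QTZ,ZYZZ}. Asymptotically linear systems were studied in \cite{LY}. When $g$ is linear, \eqref{sys} is a fourth order equation with a positive definite quadratic part, for which results of Berestycki--Lions type are available \cite{APS}. In the subcritical range, Theorem \ref{main} requires neither a relation between $f(s)s$ and $F(s)$ nor any superlinear or asymptotically linear behavior.

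Our starting point is an idea of Cassani and Zhang \cite{CZ}. For planar systems with critical growth, they prove compactness and uniform $L^\infty$ bounds for ground states. They then use these bounds to modify the nonlinearities, so that one equation can be inverted and the strongly indefinite functional is replaced by a fourth order one. (The inversion itself goes back to \cite{Lions}.) Their bounds come from the Ambrosetti--Rabinowitz condition. We follow the same scheme, but obtain the bounds from the identity
\[
\Phi(u,v)=\frac1N\iint K(x-y)\big(g(v(x))-g(v(y))\big)\big(v(x)-v(y)\big)\ud x\ud y ,
\]
which holds for every solution, $K$ being the Green function of $-\Delta+1$. The integrand is nonnegative, and it behaves like a perimeter: each unit piece of the boundary of the region where $g(v)$ is not small costs a fixed amount of energy.

We point out what is not proved here. If $f$ is not monotone, we only show that $(H3)$ is sufficient, and we do not treat the case where neither nonlinearity is monotone. For odd $f$, we do not know whether the ground state in $(i)$ must have one sign. If $f\ge0$ on $(0,\infty)$, applying $(i)$ to $f\chi_{(0,\infty)}$ does give a solution of least energy among the positive ones.

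\subsection*{Overview} Section \ref{s:apriori} contains the a priori estimates, which are uniform under perturbations of $f$ and $g$. In Section \ref{s:proof} we solve a sequence of modified problems by inversion and minimax methods, pass to the limit, and prove Theorem \ref{main}. Section \ref{s:nec} proves Theorem \ref{nec} by comparison with one-dimensional monotone profiles.

\section{A priori estimates}\label{s:apriori}

\noindent Let $K$ be the fundamental solution of $-\Delta+1$, and write $K\varphi=K*\varphi$. The kernel $K$ is positive and radially decreasing, with $\int K=1$. It is comparable to the fundamental solution of $-\Delta$ near the origin, and to $|x|^{(1-N)/2}e^{-|x|}$ at infinity. Moreover $K,\nabla K\in L^r$ for $1\le r<N/(N-1)$, and $(K+|\nabla K|)e^{\kappa|x|}\in L^1$ for $\kappa<1$. System \eqref{sys} is equivalent to
\[
u=Kg(v),\qquad v=Kf(u),
\]
and solutions belong to $W^{2,r}_{\rm loc}$ for all $r<\infty$. The \emph{core} of a solution $z=(u,v)$ is the compact set
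\[
\core(z)=\{x\in\RN:\ \max\{|u(x)|,|v(x)|\}\ge\delta_0\}.
\]
In this section we assume $(H0)$--$(H2)$ and $g\not\equiv0$. The latter follows from $(H3)$.

\begin{definition}
A sequence $(f_n,g_n)$ is admissible if each pair satisfies $(H0)$, and $(H1)$ with the same constants as $(f,g)$, if $(f_n,g_n)\to(f,g)$ locally uniformly, and if
\[
|f_n|\le|f|\ \text{ on }\R,\qquad|g_n(t)|\le|g(t)|+\beta|t|^p\ \text{ for }|t|\ge1.
\]
\end{definition}
\noindent We write $\Phi_n$ for the energy associated with $(f_n,g_n)$. The constant sequence $(f,g)$ is admissible.

\begin{theorem}\label{apriori}
Let $(f_n,g_n)$ be admissible. Let $z_n=(u_n,v_n)$ be a nontrivial solution of \eqref{sys} with nonlinearities $(f_n,g_n)$, and suppose that $\sup_n\Phi_n(z_n)<\infty$. Then:
\begin{itemize}
\item[$(i)$] $\sup_n(\|u_n\|_\infty+\|v_n\|_\infty)<\infty$;
\item[$(ii)$] there is $k$ such that each $\core(z_n)$ is covered by $k$ balls of radius one;
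\item[$(iii)$] if the sets $\core(z_n)$ lie in a fixed ball, then along a subsequence $z_n$ converges, uniformly and in $H^1\times H^1$, to a nontrivial solution $z$ of \eqref{sys}, and $\Phi_n(z_n)\to\Phi(z)$.
\end{itemize}
\end{theorem}

\subsection{Decay and a Pohozaev-type identity}

\begin{proposition}\label{decay}
Let $z=(u,v)$ be a nontrivial solution with $|f(u)|,|g(v)|\le M$. Then $\core(z)\ne\emptyset$ and
\[
|u|+|v|+|\nabla u|+|\nabla v|+|f(u)|+|g(v)|\le Ce^{-c\dist(x,\core(z))},
\]
where $C,c>0$ depend only on $M$, $N$ and the constants in $(H1)$.
\end{proposition}
\begin{proof}
If the core were empty, then $\|u\|_\infty\le\beta\|v\|_\infty^\sigma$ and $\|v\|_\infty\le\alpha\|u\|_\infty^{1/\sigma}$. Since $\alpha^\sigma\beta<1$, this gives $z=0$.

Let $m(\kappa)=\int Ke^{\kappa|x|}$. Fix $\kappa>0$ so small that $m(\sigma\kappa)m(\kappa)^\sigma\alpha^\sigma\beta<1$. For $L>0$ put $\omega=\exp(-\kappa\min\{\dist(\cdot,\core(z)),L\})$. Then $K\omega\le m(\kappa)\omega$ and $K(\omega^\sigma)\le m(\sigma\kappa)\omega^\sigma$. The numbers $a=\sup|u|/\omega^\sigma$ and $b=\sup|v|/\omega$ are finite. Using $(H1)$ outside the core and $\omega=1$ on it, we get
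\[
|g(v)|\le\max\{\beta b^\sigma,M\}\,\omega^\sigma,\qquad|f(u)|\le\max\{\alpha a^{1/\sigma},M\}\,\omega .
\]
Hence $a\le m(\sigma\kappa)\max\{\beta b^\sigma,M\}$ and $b\le m(\kappa)\max\{\alpha a^{1/\sigma},M\}$. By the choice of $\kappa$, both $a$ and $b$ are bounded independently of $L$. Now let $L\to\infty$. The gradients are estimated from $\nabla u=\nabla K*g(v)$ and $\nabla v=\nabla K*f(u)$.
\end{proof}

\begin{proposition}\label{identity}
Let $(u,v)$ be a solution, let $w=g(v)$, and set
\[
e(x)=\int_{\RN}K(x-y)\big(w(x)-w(y)\big)\big(v(x)-v(y)\big)\ud y .
\]
The integrand is nonnegative, and
\begin{equation}\label{poh}
\Phi(u,v)=\frac2N\int_{\RN}\nabla u\cdot\nabla v=\frac1N\int_{\RN}e .
\end{equation}
In particular every nontrivial solution has positive energy.
\end{proposition}
\begin{proof}
The sign of the integrand follows from the monotonicity of $g$. We integrate over $B_R$ the Rellich identity (see \cite{Mit})
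\begin{multline*}
(x\cdot\nabla v)\Delta u+(x\cdot\nabla u)\Delta v\\=\operatorname{div}\big((x\cdot\nabla v)\nabla u+(x\cdot\nabla u)\nabla v-(\nabla u\cdot\nabla v)x\big)+(N-2)\nabla u\cdot\nabla v .
\end{multline*}
Its left side equals $x\cdot\nabla(uv-F(u)-G(v))$. The boundary terms vanish as $R\to\infty$ by Proposition \ref{decay}. Thus $(N-2)\int\nabla u\cdot\nabla v=N\int(F(u)+G(v)-uv)$, which is the first equality in \eqref{poh}. Next, $-\Delta u=w-Kw$, and $K$ is even with integral one. Therefore
\[
\int\nabla u\cdot\nabla v=\iint K(x-y)\big(w(x)-w(y)\big)v(x)\ud y\ud x=\frac12\int e .
\]
If $e\equiv0$, then $w$ is constant. So $w\equiv0$, and $u\equiv v\equiv0$.
\end{proof}

\subsection{Integrability of the potentials}
For $s\ge0$ let $\hat f(s)=\max_{|t|\le s}|f(t)|$ and
\[
\Gamma(s)=s^{1+1/p}\quad\text{if }N\ge3,\qquad\Gamma(s)=s\,(\log(e+s))^{1/p}\quad\text{if }N=2 .
\]
For an admissible sequence and any $\eta>0$ there is $C_\eta$, independent of $n$, such that
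\begin{equation}\label{gam}
\Gamma(|g_n(t)|)\le C_\eta\,g_n(t)t\qquad\text{whenever }|g_n(t)|\ge\eta .
\end{equation}
Indeed, by $(H1)$ such $t$ stay away from zero. There $(H2)$ gives $|g_n(t)|\le C|t|^p$ if $N\ge3$, and $\log(e+|g_n(t)|)\le C|t|^p$ if $N=2$.

For $\Lambda>0$, let $\mathcal U_\Lambda$ be the set of measurable functions $\varphi$ such that $|\varphi|\le\Lambda+Kw$ for some $w\ge0$ with $\int\Gamma(w)\le\Lambda$.

\begin{lemma}\label{integr}
There are $s_0,C>0$, depending on $\Lambda$, such that every $\varphi\in\mathcal U_\Lambda$ satisfies
\[
\int_{\{|\varphi|>s_0\}}|\varphi|^{q+1}\le C\quad\text{if }N\ge3,\qquad\int_{\{|\varphi|>s_0\}}e^{|\varphi|^q/C}\le C\quad\text{if }N=2 .
\]
Consequently
\begin{equation}\label{ui}
\lim_{s\to\infty}\ \sup_{\varphi\in\mathcal U_\Lambda}\int_{\{|\varphi|>s\}}|\varphi|\,\hat f(|\varphi|)=0 .
\end{equation}
\end{lemma}
\begin{proof}
For $N\ge3$ we have $\frac p{p+1}-\frac2N=\frac1{q+1}$. So the claim, with $s_0=2\Lambda$, is the Hardy--Littlewood--Sobolev inequality.

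Let $N=2$, so that $K(y)\le C_0(1+\log^+(1/|y|))$. For $L\ge1$ write $w=w_1+w_2$ with $w_1=w\chi_{\{w\le e^L\}}$. In the integral $\int K(y)w_1(x-y)\ud y$, the region $|y|\le e^{-L}$ and the region $w_1(x-y)\le1/|y|$ contribute at most a constant. Elsewhere $K(y)$ is at most $2C_0L$ and at most $2C_0\log(e+w_1(x-y))$, so
\[
K(y)w_1(x-y)\le2C_0L^{1/q}\,\Gamma(w_1(x-y)).
\]
Thus $Kw_1\le C_1L^{1/q}$, with $C_1$ depending only on $\Lambda$. Next, $\|w_2\|_1\le\Lambda L^{-1/p}$. As in \cite{BM}, Jensen's inequality for $\Psi(t)=e^{t/C_0}-1$ gives $\int\Psi(Kw_2/\|w_2\|_1)\le\int\Psi(K)<\infty$ when $w_2\not\equiv0$. Since $1/p+1/q=1$, it follows that
\[
\big|\{Kw>(C_1+1)L^{1/q}\}\big|\le\big|\{Kw_2>L^{1/q}\}\big|\le Ce^{-L/(C_0\Lambda)}\qquad\text{for all }L\ge1 .
\]
This proves the claim. In both cases \eqref{ui} follows from $(H2)$.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}
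Let $w_n=g_n(v_n)$, and let $e_n$ be the density of Proposition \ref{identity} for $z_n$. By \eqref{poh}, $\sup_n\int e_n<\infty$. We may discard finitely many $n$ whenever convenient. The proof has three steps:
\begin{itemize}
\item In Proposition \ref{local} we show that energy is spent wherever a local average of $|w_n|$ crosses a certain small level;
\item In Proposition \ref{modular} we deduce an integral bound for $w_n$, using $N\ge2$;
\item Finally we turn this bound into pointwise estimates.
\end{itemize}
A monotone function takes at most countably many values more than once. So we can fix $\delta>0$ such that
\begin{equation}\label{delta}
3\delta<\sup g,\qquad5\delta<\delta_0,\qquad\alpha(5\delta)^{1/\sigma}<\delta_0,\qquad g^{-1}(\delta)\text{ is a single point.}
\end{equation}
Fix $T$ with $g_n(T)>3\delta$ for all large $n$. The $g_n$ are equicontinuous on compact sets. Hence for each $\eta>0$ there is $\eta'>0$, independent of $n$, such that
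\begin{equation}\label{equi}
|g_n(t)|\le3\delta\ \text{ and }\ |g_n(t')-g_n(t)|\ge\eta\quad\Longrightarrow\quad|t|\le T\ \text{ and }\ |t'-t|\ge\eta' .
\end{equation}
Define
\[
m_n(x)=\frac1{|B_1|}\int_{B_1(x)}\min\{|w_n|,2\delta\}.
\]
This function is continuous and tends to zero at infinity. Note that
\begin{equation}\label{half}
m_n(x)\le\delta\quad\Longrightarrow\quad|w_n|\le2\delta\ \text{ on at least half of }B_1(x).
\end{equation}

\begin{proposition}\label{local}
There is $c_0>0$ such that, for all large $n$, $\int_{B_1(x)}e_n\ge c_0$ whenever $m_n(x)=\delta$.
\end{proposition}
\begin{proof}
Otherwise, along a subsequence, there are $x_n$ with $m_n(x_n)=\delta$, and points of $B_1(x_n)$ at which $e_n$ tends to zero. We translate these points to the origin and put $t_n=v_n(0)$, $s_n=w_n(0)$. Then $B_1(x_n)\subset B_2$ and
\begin{equation}\label{small}
\int_{\RN}K(y)\big(w_n(y)-s_n\big)\big(v_n(y)-t_n\big)\ud y\to0,
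\end{equation}
with a nonnegative integrand.

{\bf Step 1.} \emph{The functions $w_n$ and $v_n$ converge to constants.} If $|s_n|>3\delta$, then \eqref{half} and \eqref{equi} bound the integrand in \eqref{small} from below by a positive constant on half of $B_1(x_n)$. Hence $|s_n|\le3\delta$ and $|t_n|\le T$ for large $n$. Along a subsequence, $t_n\to t_*$ and $s_n\to s_*=g(t_*)$. By \eqref{equi}, for every $\eta>0$,
\[
|w_n-s_n|\le\eta+\frac1{\eta'}(w_n-s_n)(v_n-t_n).
\]
So \eqref{small} gives $\int K|w_n-s_n|\to0$. Since $m_n(x_n)=\delta$, we get $|s_*|=\delta$.

By \eqref{delta} and the oddness of $g$, we have $g(t_*-\eta)<s_*<g(t_*+\eta)$ for every $\eta>0$. Hence there is $\eta''>0$ such that, for large $n$, $|t-t_n|\ge\eta$ implies $|g_n(t)-s_n|\ge\eta''$. The argument above, with the roles of $v_n$ and $w_n$ exchanged, gives $\int K|v_n-t_n|\to0$.

{\bf Step 2.} \emph{$f_n(u_n)\to f(s_*)$ in $L^1(B_2)$.} Since $u_n-s_n=K(w_n-s_n)$ and $K\chi_{B_2}\le CK$, we have
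\[
\int_{B_2}|u_n-s_n|\le C\int K|w_n-s_n|\to0 .
\]
Thus $f_n(u_n)\to f(s_*)$ in measure on $B_2$. Expanding the product in \eqref{small} and using Step 1, we find $\int_{B_4}w_nv_n\le C$. By \eqref{gam}, $\int_{B_4}\Gamma(|w_n|)\le C$. For $|x|\le2$ and $|y|\ge4$ one has $K(x-y)\le CK(y)$. Therefore
\[
|u_n|\le K(|w_n|\chi_{B_4})+C\int K|w_n|\qquad\text{on }B_2 .
\]
So $u_n\chi_{B_2}\in\mathcal U_\Lambda$ for a fixed $\Lambda$. By \eqref{ui} the functions $f_n(u_n)$ are uniformly integrable on $B_2$, and the claim follows from Vitali's theorem.

{\bf Step 3.} We pass to the limit in $-\Delta v_n+v_n=f_n(u_n)$, in the sense of distributions on $B_2$, and obtain $t_*=f(s_*)$. By $(H1)$ and \eqref{delta},
\[
\delta=|s_*|=|g(f(s_*))|\le\alpha^\sigma\beta\,\delta<\delta,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{modular}
$\displaystyle\sup_n\int_{\{|w_n|\ge3\delta\}}\Gamma(|w_n|)<\infty$.
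\end{proposition}
\begin{proof}
Fix an integer $\rho\ge4$ with $\rho c_0>\sup_n\int e_n$. We claim that every ball $B_\rho(y)$ contains a point where $m_n\le\delta$. If not, take $\rho$ rays from $y$ which lie in a plane and form equal angles $2\pi/\rho$. Each ray contains a point outside $B_\rho(y)$ where $m_n=\delta$. The mutual distances of these points are at least $\rho\sin(2\pi/\rho)\ge4$. Proposition \ref{local} gives $\int e_n\ge\rho c_0$, a contradiction.

Now let $|w_n(y)|\ge3\delta$. By the claim and \eqref{half}, there is a set $S\subset B_{\rho+1}(y)$ with $|S|\ge|B_1|/2$ on which $|w_n|\le2\delta$. For $x\in S$ we have $|w_n(y)-w_n(x)|\ge|w_n(y)|/3\ge\delta$. By \eqref{equi} with $\eta=\delta$,
\[
|v_n(y)-v_n(x)|\ge\max\{\eta',|v_n(y)|-T\}\ge c|v_n(y)| .
\]
Hence $e_n(y)\ge c\,w_n(y)v_n(y)$, with $c>0$ independent of $n$ and $y$. We integrate in $y$ and use \eqref{gam}.
\end{proof}

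\begin{proof}[Proof of Theorem \ref{apriori} completed]
$(i)$ By Proposition \ref{modular}, $u_n=Kw_n\in\mathcal U_\Lambda$ for a fixed $\Lambda$.

Let $N=2$. By Lemma \ref{integr} and $(H2)$, $f_n(u_n)$ is bounded in $L^2+L^\infty$. Since $K\in L^1\cap L^2$, the functions $v_n$ are uniformly bounded, and then so are the $u_n$.

Let $N\ge3$. Splitting the kernel at a radius and optimizing in the radius gives
\[
\|K\varphi\|_\infty\le C\|\varphi\|_r^{2r/N}\|\varphi\|_\infty^{1-2r/N}\qquad(1<r<N/2).
\]
Take $\varphi=w_n\chi_{\{|w_n|\ge3\delta\}}$ and $r=\frac{p+1}p$, for which $1-\frac{2r}N=\frac r{q+1}$. This gives
\[
\|u_n\|_\infty\le C(1+\|v_n\|_\infty)^{\frac{p+1}{q+1}} .
\]
For each $\e>0$ we have $|f_n(s)|\le C_\e+\e|s|^q\chi_{\{|s|>s_0\}}$. Now take $\varphi=|u_n|^q\chi_{\{|u_n|>s_0\}}$ and $r=\frac{q+1}q$, and use Lemma \ref{integr}. We obtain
\[
\|v_n\|_\infty\le C_\e+C\e\|u_n\|_\infty^{\frac{q+1}{p+1}}\le C_\e+C\e(1+\|v_n\|_\infty),
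\]
with $C$ independent of $\e$ and $n$. Each $\|v_n\|_\infty$ is finite, so a small $\e$ gives $(i)$.

$(ii)$ By $(i)$ the $v_n$ are uniformly Lipschitz, so the $w_n$ are uniformly equicontinuous. Hence $|w_n|\ge3\delta$ on a ball of fixed radius around each point of $Y_n=\{|w_n|\ge4\delta\}$. By Proposition \ref{modular}, $Y_n$ is covered by a bounded number of unit balls.

Let $\e_R=\int_{|x|>R}K$ and take $R$ large. At distance at least $R$ from $Y_n$ we have $|u_n|\le4\delta+C\e_R\le5\delta<\delta_0$. At distance at least $2R$ we then have $|v_n|\le\alpha(5\delta)^{1/\sigma}+C\e_R<\delta_0$. So $\core(z_n)$ lies within distance $2R$ of $Y_n$.

$(iii)$ By $(i)$ and elliptic estimates, $(z_n)$ is precompact in $C^1_{\rm loc}$. By Proposition \ref{decay}, $z_n$ and $\nabla z_n$ decay exponentially, uniformly in $n$. This gives convergence to a solution $z$, which is nontrivial because the cores are nonempty. The energies converge by the first equality in \eqref{poh}.
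\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{Functional setting: reduction by inversion}
We work in one of two classes of functions:
\begin{itemize}
\item[$(R)$] radial functions;
\item[$(A)$] if $f$ is odd and $N=4$ or $N\ge6$: functions of $x=(x',x'',x''')\in\R^2\times\R^2\times\R^{N-4}$ which depend only on $|x'|,|x''|,|x'''|$ and change sign when $x'$ and $x''$ are exchanged.
\end{itemize}
Class $(A)$ is that of Bartsch and Willem \cite{BW}, and it contains no nonzero radial function. Both classes are preserved by $K$. If $\varphi$ belongs to one of them, then
\begin{equation}\label{circle}
|\varphi|\text{ is constant on a circle through $x$ of radius at least }|x|/2,\quad\text{for each }x,
\end{equation}
and the circle does not depend on $\varphi$.

Fix $\gamma=\min\{\sigma,p,1/N\}$ and a continuous $\zeta:[0,\infty)\to[0,1]$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For $n\ge2$ let $f_n(s)=\zeta(n|s|)f(s)$, and let $\tilde g_n$ be the odd function with
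\[
\tilde g_n(t)=\Big(1-\frac1n\Big)\min\{g(t),n\}+\frac\beta n\min\{t^\sigma,t^\gamma\}\qquad(t\ge0).
\]
For any numbers $\lambda_n\in[1,1+1/n]$, the sequence $(f_n,\tilde g_n(\cdot/\lambda_n))$ is admissible. As in \cite{FR}, the slow growth of $\tilde g_n$ makes it unnecessary to truncate $f$ at infinity.

The function $\tilde g_n$ is an increasing homeomorphism of $\R$. Let $h_n$ be its inverse, and let $H_n,F_n$ be the primitives of $h_n,f_n$ which vanish at zero. Thus $H_n$ is the Legendre transform of the primitive of $\tilde g_n$. Put $r_0=1+1/\sigma$ and $r_1=1+1/\gamma\ge\max\{r_0,N+1\}$. Both $H_n(s)$ and $h_n(s)s$ are comparable to $|s|^{r_0}+|s|^{r_1}$, with constants depending on $n$.

Let $X$ be the reflexive space of functions in $L^{r_0}\cap L^{r_1}(\RN)$ which belong to the chosen class. For $w\in X$ and $\lambda\in[1,1+1/n]$ set
\[
A_n(w)=\int_{\RN}H_n(w),\qquad J_{n,\lambda}(w)=\lambda A_n(w)-\int_{\RN}F_n(Kw).
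\]
The functional $A_n$ is convex, coercive and of class $C^1$.

\begin{lemma}\label{setting}\
\begin{itemize}
\item[1)] $K:X\to C_0(\RN)$ is compact.
\item[2)] $J_{n,\lambda}\in C^1(X,\R)$, and its bounded Palais--Smale sequences have convergent subsequences.
\item[3)] If $w$ is a critical point of $J_{n,\lambda}$, then $u=Kw$, $v=Kf_n(u)$ is a solution of \eqref{sys} with nonlinearities $(f_n,\tilde g_n(\cdot/\lambda))$, and its energy is $J_{n,\lambda}(w)$.
\end{itemize}
\end{lemma}
\begin{proof}
1) Let $w$ range over a bounded set. Since $r_1>N$, the functions $Kw$ are uniformly bounded and uniformly Lipschitz. They are also bounded in $L^{r_0}$. If $|Kw(x)|\ge\eta$, then $|Kw|\ge\eta/2$ on a tube of fixed width around the circle in \eqref{circle}. This bounds $|x|$ in terms of $\eta$, and the Arzel\`a--Ascoli theorem applies.

2) If $w_j\rightharpoonup w$, then $Kw_j\to Kw$ uniformly. Since $f_n$ vanishes near zero, $f_n(Kw_j)\to f_n(Kw)$ uniformly, with supports in a fixed ball. In particular $J_{n,\lambda}$ is of class $C^1$, with
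\[
\langle J_{n,\lambda}'(w),\varphi\rangle=\int\big(\lambda h_n(w)-Kf_n(Kw)\big)\varphi .
\]
If in addition $J_{n,\lambda}'(w_j)\to0$, then $\int h_n(w_j)(w_j-w)\to0$. So $(h_n(w_j)-h_n(w))(w_j-w)\to0$ in $L^1$, and $w_j\to w$ a.e.\ along a subsequence. Convexity and Fatou's lemma give $A_n(w_j)\to A_n(w)$. Since $|w_j-w|^{r_i}\le C(H_n(w_j)+H_n(w))$ for $i=0,1$, the generalized dominated convergence theorem gives $w_j\to w$ in $X$.

3) The function $\psi=\lambda h_n(w)-v$ belongs to the chosen class. Testing with $\chi_{B_R}\operatorname{sign}\psi$ shows that $\psi=0$, that is, $w=\tilde g_n(v/\lambda)$. So $(u,v)$ is a solution. Its energy equals $J_{n,\lambda}(w)$, by $\int(\nabla u\cdot\nabla v+uv)=\int wv$ and the equality case of Young's inequality.
\end{proof}

\subsection{Lower and upper bounds for the minimax levels}
Let $\delta_1=\min\{\delta_0,\beta\delta_0^\sigma\}$ and $\theta=\alpha\beta^{1/\sigma}<1$. By $(H1)$, $h_n(s)\ge(s/\beta)^{1/\sigma}$ on $[0,\delta_1]$. Hence $|F_n|\le\theta H_n$ on $[-\delta_1,\delta_1]$. Jensen's inequality gives $\int H_n(Kw)\le A_n(w)$. Therefore
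\begin{equation}\label{lower}
J_{n,\lambda}(w)\ge(1-\theta)A_n(w)-P(w),\qquad P(w):=\int_{\{|Kw|>\delta_1\}}|Kw|\,\hat f(|Kw|).
\end{equation}
The same bound on $h_n$, together with $H_n(s)\ge\frac s2h_n(\frac s2)$ and \eqref{gam}, shows that
\begin{equation}\label{minor}
H_n(s)\ge c_M|s|^{r_0}\quad\text{for }|s|\le M,\qquad H_n(s)\ge c\,\Gamma(|s|)\quad\text{for }|s|\ge\delta_1,
\end{equation}
for every $M>0$, with positive constants independent of $n$.

Fix a sequence $(\varphi_i)$ in $C_c^\infty(\RN)$ such that, for each integer $R$, those supported in $B_R$ are dense in $C_c(B_R)$ for the uniform norm.

\begin{lemma}\label{high}
For every $\ell>0$ there are $\Lambda>0$ and $m\in\mathbb N$, independent of $n$ and $\lambda$, such that $J_{n,\lambda}(w)\ge\ell$ whenever $A_n(w)=\Lambda$ and $\int\varphi_iKw=0$ for $i=1,\dots,m$.
\end{lemma}
\begin{proof}
Let $\Lambda=(\ell+1)/(1-\theta)$. If no $m$ works, then by \eqref{lower} there are $n_j$ and $w_j\in X$ with
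\[
A_{n_j}(w_j)=\Lambda,\qquad P(w_j)>1,\qquad\int\varphi_iKw_j=0\quad\text{for }i\le j .
\]
By \eqref{minor}, the functions $Kw_j$ lie in a fixed set $\mathcal U_{\Lambda'}$ and are bounded in $L^1_{\rm loc}$. So $Kw_j\to0$ in the sense of distributions.

For $M\ge\delta_1$ write $w_j=w_j'+w_j''$ with $w_j'=w_j\chi_{\{|w_j|\le M\}}$. By \eqref{minor}, $(w_j')$ is bounded in $X$, and $\|w_j''\|_1\le\e_M:=CM/\Gamma(M)$. Along a subsequence $Kw_j'\to\psi$ uniformly. Then $-\psi$ is the distributional limit of $Kw_j''$, so $\|\psi\|_1\le\e_M$. By Chebyshev's inequality, along this subsequence,
\[
\limsup_j\big|\{|Kw_j|>\delta_1\}\big|\le\big|\{|\psi|>\delta_1/3\}\big|+\limsup_j\big|\{|Kw_j''|>\delta_1/3\}\big|\le6\e_M/\delta_1 .
\]
Since $\e_M\to0$ as $M\to\infty$, we get $\liminf_j|\{|Kw_j|>\delta_1\}|=0$. With \eqref{ui} this gives $\liminf_jP(w_j)=0$, a contradiction.
\end{proof}

Condition $(H3)$ enters only through the next lemma, whose test functions are a variant of those in \cite{BL2}. Let $D_m=\{y\in\R^{m+1}:\sum_i|y_i|\le1\}$.

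\begin{lemma}\label{test}
The following hold for all large $n$ and all $\lambda\in[1,1+1/n]$, with $\pi_0$ and $C$ independent of $n$ and $\lambda$.
\begin{itemize}
\item[1)] In class $(R)$ there is a path $\pi_0:[0,1]\to X$ with $\pi_0(0)=0$, $J_{n,\lambda}(\pi_0(1))<0$ and $J_{n,\lambda}\circ\pi_0\le C$.
\item[2)] Let $f$ be odd, and let $m$ and $\Lambda$ be given. In either class there is an odd continuous map $\pi_0:D_m\to X$ with $J_{n,\lambda}\circ\pi_0\le C$, such that $J_{n,\lambda}\circ\pi_0<0$ and $A_n\circ\pi_0>\Lambda$ on $\partial D_m$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $G^*(\xi)<\infty$, we have $\xi\le\sup g$, and $G^*$ is continuous on $[0,\xi]$. After decreasing $\xi$ slightly we may assume $\xi<\sup g$. The supremum which defines the Legendre transform $H_n(\xi)$ is then attained in a fixed compact set for large $n$. Hence $H_n(\xi)\to G^*(\xi)$. Also $F_n(\xi)\to F(\xi)$.

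We prove 2). For $y\in\partial D_m$ let
\[
s_y(x)=\xi\operatorname{sign}y_i\quad\text{if }\ \sum_{j<i}|y_j|\le|x|<\sum_{j\le i}|y_j|,\qquad s_y(x)=0\quad\text{if }|x|\ge1 .
\]
In class $(A)$, multiply $s_y$ by $\operatorname{sign}(|x'|-|x''|)$. The map $y\mapsto s_y$ is odd and continuous into every $L^r$ with $r<\infty$, and $|s_y|=\xi\chi_{B_1}$ a.e. Put $w_y=s_y(\cdot/R)$, and $\pi_0(ty)=tw_y$ for $0\le t\le1$.

The set $\{s_y\}$ is compact in $L^1$, so $\|Kw_y-w_y\|_1=o(R^N)$ as $R\to\infty$, uniformly in $y$. Moreover $|Kw_y|\le\xi$, and the $F_n$ are even and uniformly Lipschitz on $[-\xi,\xi]$. Hence
\[
J_{n,\lambda}(w_y)=R^N|B_1|\big(\lambda H_n(\xi)-F_n(\xi)\big)+o(R^N),\qquad A_n(w_y)=R^N|B_1|H_n(\xi),
\]
uniformly in $n,\lambda,y$. By $(H3)$ and \eqref{minor}, a large fixed $R$ gives the required inequalities on $\partial D_m$. Finally $J_{n,\lambda}(tw_y)\le2A_n(w_y)+\hat f(\xi)\|w_y\|_1\le C$.

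Part 1) is the same computation with $\pi_0(t)=t\xi\chi_{B_R}$. It does not use the evenness of $F_n$.
\end{proof}

In case 1), let $\Pi$ be the set of paths in $X$ with the same endpoints as $\pi_0$. In case 2), fix $\ell>0$ and take $m,\Lambda$ from Lemma \ref{high}. Let $\Pi$ then be the set of odd continuous maps $D_m\to X$ which agree with $\pi_0$ on $\partial D_m$, as in \cite{HIT}. In both cases put
\[
c_n(\lambda)=\inf_{\pi\in\Pi}\max J_{n,\lambda}\circ\pi .
\]

\begin{proposition}\label{levels}
For large $n$ we have $0<c_n(\lambda)\le C$ in case 1), and $\ell\le c_n(\lambda)\le C$ in case 2).
\end{proposition}
\begin{proof}
The upper bounds follow from Lemma \ref{test}.

If $\|w\|_X$ is small, then $|Kw|\le\delta_1$, and \eqref{lower} gives $J_{n,\lambda}(w)\ge(1-\theta)A_n(w)$. In case 1), every path must therefore cross a small sphere on which $J_{n,\lambda}$ has a positive infimum.

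In case 2), let $\pi\in\Pi$. The set $O=\{y:A_n(\pi(y))<\Lambda\}$ is a symmetric open neighborhood of $0$ in $\R^{m+1}$, with closure in the interior of $D_m$. By the Borsuk--Ulam theorem, the odd map $y\mapsto(\int\varphi_iK\pi(y))_{i\le m}\in\R^m$ vanishes at a point of $\partial O$. Lemma \ref{high} applies at that point.
\end{proof}

\subsection{Existence of symmetric solutions}
We use the following deformation lemma \cite[Lemmas 2.3 and 3.1]{Wil}.

\begin{lemmaletter}\label{deform}
Let $J$ be a $C^1$ functional on a Banach space $X$, and let $S\subset X$, $c\in\R$, $\e>0$. Assume that $\|J'(w)\|\ge8\e$ whenever $|J(w)-c|\le2\e$ and $\dist(w,S)\le2$. Then there is a continuous $\eta:X\to X$ such that $J\circ\eta\le J$, $\eta(w)=w$ if $|J(w)-c|>2\e$, and $J(\eta(w))\le c-\e$ if $w\in S$ and $J(w)\le c+\e$. If $J$ is even and $S=-S$, then $\eta$ can be taken odd.
\end{lemmaletter}

The next proposition is the monotonicity trick of Struwe and Jeanjean \cite{Str,Jea}. We include the short proof.

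\begin{proposition}\label{trick}
Let $n$ be large. For almost every $\lambda\in(1,1+1/n)$, $c_n(\lambda)$ is a critical value of $J_{n,\lambda}$.
\end{proposition}
\begin{proof}
We drop the index $n$. The function $c(\cdot)$ is nondecreasing. Let $\lambda$ be a point where it is differentiable, and let $\tau_j\downarrow0$. Choose $\pi_j\in\Pi$ with $\max J_{\lambda+\tau_j}\circ\pi_j\le c(\lambda+\tau_j)+\tau_j$. Then $\max J_\lambda\circ\pi_j\to c(\lambda)$. If $w$ is in the image of $\pi_j$ and $J_\lambda(w)\ge c(\lambda)-\tau_j$, then for large $j$
\[
A(w)=\frac{J_{\lambda+\tau_j}(w)-J_\lambda(w)}{\tau_j}\le c'(\lambda)+3 .
\]
So all such $w$ lie in a fixed ball $S$ centered at the origin.

Suppose that $c(\lambda)$ is not a critical value. By Lemma \ref{setting}, Lemma \ref{deform} applies with some $\e<c(\lambda)/2$. Then $\eta\circ\pi_j\in\Pi$ and $\max J_\lambda\circ\eta\circ\pi_j<c(\lambda)$ for large $j$, which is impossible.
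\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$ and $(iii)$]
Choose $\lambda_n$ as in Proposition \ref{trick}, and let $g_n=\tilde g_n(\cdot/\lambda_n)$. Lemma \ref{setting} gives solutions $z_n$ for the admissible sequence $(f_n,g_n)$. They belong to the chosen class and have energies $c_n(\lambda_n)\in(0,C]$. By Theorem \ref{apriori}$(ii)$ and \eqref{circle}, their cores lie in a fixed ball. Theorem \ref{apriori}$(iii)$ then gives a nontrivial solution $z$ of \eqref{sys} in the same class.

In case 2) we have $\Phi(z)\ge\ell$. Since $\ell$ is arbitrary, this proves $(iii)$.

Case 1) gives the first assertion of $(ii)$. If $f\ge0$ on $(0,\infty)$, we apply it to $f\chi_{(0,\infty)}$, which satisfies the same hypotheses. The resulting solution has $v=K(f(u)\chi_{\{u>0\}})\ge0$ and $u=Kg(v)\ge0$. Neither vanishes identically and $K>0$, so $u,v>0$. Hence $(u,v)$ solves the original system.
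\end{proof}

\subsection{Existence and compactness of ground states}
\begin{proof}[Proof of Theorem \ref{main}$(i)$]
By $(ii)$ and Proposition \ref{identity}, the infimum $c_*$ of $\Phi$ over nontrivial solutions lies in $[0,\infty)$. Let $z_n=(u_n,v_n)$ be nontrivial solutions with $\Phi(z_n)\to c_*$, translated so that $\max\{|u_n|,|v_n|\}$ is largest at the origin. Then $0\in\core(z_n)$, and Theorem \ref{apriori} applies with the constant sequence $(f,g)$.

For any $x_n\in\core(z_n)$, a subsequence of $z_n(\cdot+x_n)$ converges locally uniformly to a nonzero pair which satisfies the equations. We may assume that each of the $k$ centers in Theorem \ref{apriori}$(ii)$, translated by $-x_n$, either converges or tends to infinity. Proposition \ref{decay} then shows that the limit tends to zero at infinity. So it is a nontrivial solution.

Suppose that $|x_n|\to\infty$ along a subsequence, for some $x_n\in\core(z_n)$. Let $z$ and $\bar z$ be the limits of $z_n$ and $z_n(\cdot+x_n)$. Restrict the nonnegative double integral in \eqref{poh} to the sets $B_R\times B_R$ and $B_R(x_n)\times B_R(x_n)$, which are disjoint for large $n$. Letting $n\to\infty$ and then $R\to\infty$, we obtain
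\[
c_*\ge\Phi(z)+\Phi(\bar z)\ge\Phi(z)+c_* .
\]
This contradicts $\Phi(z)>0$. So the cores lie in a fixed ball. By Theorem \ref{apriori}$(iii)$, a subsequence of $z_n$ converges, uniformly and in $H^1\times H^1$, to a nontrivial solution of energy $c_*$. In particular $c_*>0$.

The same argument applies to any sequence of ground states normalized as above. It gives compactness, and uniform bounds for their $L^\infty$ norms and their cores. The uniform decay follows from Proposition \ref{decay}.
\end{proof}

\section{Proof of Theorem \ref{nec}}\label{s:nec}
\noindent We build a monotone one-dimensional subsolution from a given solution. We then use a computation of the kind that determines the sign of the speed of a nonlocal bistable front, see \cite{BFRW}. No symmetry or growth assumption is needed.

Let $(u,v)$ be a nontrivial solution, and put $s_1=\|u\|_\infty$, $t_1=\|v\|_\infty$. Neither $f(u)$ nor $g(v)$ vanishes identically, so $f(s_1)>0$ and $g(t_1)>0$. For $t\in\R$ define
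\[
U(t)=\sup_{x_1\ge t}|u(x)|,\qquad V(t)=\sup_{x_1\ge t}|v(x)|,\qquad a=f\circ U,\qquad b=g\circ V .
\]
These functions are continuous and nonincreasing, and they vanish at $+\infty$. Their limits at $-\infty$ are $s_1$, $t_1$, $f(s_1)$, $g(t_1)$. Let $k(t)=\int_{\R^{N-1}}K(t,x')\ud x'$. This is a positive even function with integral one.

{\bf Step 1.} \emph{$U<k*b$ and $V<k*a$ on $\R$.} We have $|g(v(y))|\le b(y_1)$. The inequality is strict on a nonempty open set, because $b\not\equiv0$, $N\ge2$, and $v(y_1,y')\to0$ as $|y'|\to\infty$. Hence, for $x_1\ge t$,
\[
|u(x)|<\int K(x-y)b(y_1)\ud y=(k*b)(x_1)\le(k*b)(t).
\]
The supremum defining $U(t)$ is attained, so $U(t)<(k*b)(t)$. The proof for $V$ is the same.

{\bf Step 2.} Consider the positive measures $\mu=-\mathrm da$ and $\nu=-\mathrm db$, of total masses $f(s_1)$ and $g(t_1)$. Let $\kappa(t)=\int_{-\infty}^tk$, so that $\kappa(t)+\kappa(-t)=1$. By Fubini's theorem $(k*b)(t)=\int\kappa(s-t)\ud\nu(s)$, and likewise for $a$. Therefore
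\[
\int k*b\ud\mu+\int k*a\ud\nu=\iint\big(\kappa(s-t)+\kappa(t-s)\big)\ud\mu(t)\ud\nu(s)=f(s_1)g(t_1).
\]
Let $\xi=g(t_1)$. A change of variables in the Stieltjes integrals gives
\[
\int U\ud\mu=\int_0^{s_1}s\ud f(s)=s_1f(s_1)-F(s_1),\qquad\int V\ud\nu=t_1g(t_1)-G(t_1)=G^*(\xi).
\]
By Step 1 and the convexity of $F$,
\[
G^*(\xi)<F(s_1)+f(s_1)(\xi-s_1)\le F(\xi).
\]
This is $(H3)$. The equivalences now follow from Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{BdF} T. Bartsch, D.G. de Figueiredo, \emph{Infinitely many solutions of nonlinear elliptic systems}, in: Topics in Nonlinear Analysis, Birkh\"auser, 1999, 51--67.
\bibitem{BW} T. Bartsch, M. Willem, \emph{Infinitely many nonradial solutions of a Euclidean scalar field equation}, J. Funct. Anal. 117 (1993), 447--460.
\bibitem{BFRW} P.W. Bates, P.C. Fife, X. Ren, X. Wang, \emph{Traveling waves in a convolution model for phase transitions}, Arch. Rational Mech. Anal. 138 (1997), 105--136.
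\bibitem{BGK} H. Berestycki, T. Gallou\"et, O. Kavian, \emph{\'Equations de champs scalaires euclidiens non lin\'eaires dans le plan}, C. R. Acad. Sci. Paris 297 (1983), 307--310.
\bibitem{BL1} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.
\bibitem{BL2} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations II}, Arch. Rational Mech. Anal. 82 (1983), 347--375.
\bibitem{BSR} D. Bonheure, E. Moreira dos Santos, M. Ramos, \emph{Ground state and non-ground state solutions of some strongly coupled elliptic systems}, Trans. Amer. Math. Soc. 364 (2012), 447--491.
\bibitem{BST} D. Bonheure, E. Moreira dos Santos, H. Tavares, \emph{Hamiltonian elliptic systems: a guide to variational frameworks}, Port. Math. 71 (2014), 301--395.
\bibitem{BrLi} H. Brezis, E.H. Lieb, \emph{Minimum action solutions of some vector field equations}, Comm. Math. Phys. 96 (1984), 97--113.
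\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.
\bibitem{CZ} D. Cassani, J. Zhang, \emph{A priori estimates and positivity for semiclassical ground states for systems of critical Schr\"odinger equations in dimension two}, arXiv preprint, 2016.
\bibitem{APS} P. d'Avenia, A. Pomponio, J. Schino, \emph{Radial and non-radial multiple solutions to a general mixed dispersion NLS equation}, Nonlinearity 36 (2023), 1743--1775.
\bibitem{DJJ} D.G. de Figueiredo, J.M. do \'O, J. Zhang, \emph{Ground state solutions of Hamiltonian elliptic systems in dimension two}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020), 1737--1768.
\bibitem{FR} D.G. de Figueiredo, B. Ruf, \emph{Elliptic systems with nonlinearities of arbitrary growth}, Mediterr. J. Math. 1 (2004), 417--431.
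\bibitem{FY} D.G. de Figueiredo, J. Yang, \emph{Decay, symmetry and existence of solutions of semilinear elliptic systems}, Nonlinear Anal. 33 (1998), 211--234.
\bibitem{HIT} J. Hirata, N. Ikoma, K. Tanaka, \emph{Nonlinear scalar field equations in $\RN$: mountain pass and symmetric mountain pass approaches}, Topol. Methods Nonlinear Anal. 35 (2010), 253--276.
\bibitem{Jea} L. Jeanjean, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\RN$}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.
\bibitem{LY} G. Li, J. Yang, \emph{Asymptotically linear elliptic systems}, Comm. Partial Differential Equations 29 (2004), 925--954.
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.
\bibitem{Med} J. Mederski, \emph{Nonradial solutions of nonlinear scalar field equations}, Nonlinearity 33 (2020), 6349--6380.
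\bibitem{Mit} E. Mitidieri, \emph{A Rellich type identity and applications}, Comm. Partial Differential Equations 18 (1993), 125--151.
\bibitem{QTZ} D. Qin, X. Tang, J. Zhang, \emph{Ground states for planar Hamiltonian elliptic systems with critical exponential growth}, J. Differential Equations 308 (2022), 130--159.
\bibitem{Sir} B. Sirakov, \emph{On the existence of solutions of Hamiltonian elliptic systems in $\RN$}, Adv. Differential Equations 5 (2000), 1445--1464.
\bibitem{Str} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.
\bibitem{SW} A. Szulkin, T. Weth, \emph{The method of Nehari manifold}, in: Handbook of Nonconvex Analysis and Applications, International Press, 2010, 597--632.
\bibitem{Wil} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, 1996.
\bibitem{ZYZZ} H. Zhang, M. Yang, J. Zhang, X. Zhong, \emph{Localized semiclassical states for Hamiltonian elliptic systems in dimension two}, arXiv:2205.15474.
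\end{thebibliography}

\end{document}
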